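\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
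\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cV}{\mathscr V}
\newcommand{\cX}{\mathscr X}

\title{The Muskat problem as the homogenization limit of a three-dimensional non-homogeneous fluid in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We derive the Muskat problem from the Navier--Stokes equations in a porous medium. Two incompressible fluids of equal viscosity and different densities move under gravity through a periodic array of balls with spacing $\eps$ and radius $\eps^\alpha$, $7/3<\alpha<3$. The heavier fluid initially lies below a smooth graph of arbitrary slope. For well-prepared data, all finite-energy weak solutions converge to the solution of the Muskat problem, for as long as that solution remains a smooth graph. If $\sigma^2\sim\eps^{3-\alpha}$ is the permeability, the density converges at order $\sigma$ in $L^\infty(0,T;L^1)$ and the velocity at order $\sigma^{1/2}$ in $L^2(0,T;L^2)$. Both rates are exact for every non-flat interface. For global smooth Muskat solutions, the density converges uniformly on the whole time axis. The main step is a nonlinear stability estimate for a relative potential energy. Its constant does not depend on $\sigma$, although the shear across the interface is of order $\sigma^{-1}$.
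\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega=\T^2\times\R$, where $\T=\R/\Z$, and let $\Oe$ be obtained from $\Omega$ by removing balls of radius $a=\eps^\alpha$ centered on the lattice $\eps\Z^3$. Our microscopic model is
\begin{equation}\label{eq:micro}
\left\{
\begin{aligned}
\partial_t\rho_\eps+\diver(\rho_\eps u_\eps)=0,\qquad \diver u_\eps&=0
 &&\text{in }(0,T)\times\Oe,\\
\lambda\bigl[\partial_t(\rho_\eps u_\eps)+\diver(\rho_\eps u_\eps\otimes u_\eps)\bigr]
-\sigma^2\Delta u_\eps+\nabla p_\eps&=-\rho_\eps e_3
 &&\text{in }(0,T)\times\Oe,\\
u_\eps&=0&&\text{on }(0,T)\times\partial\Oe.
\end{aligned}
\right.
\end{equation}
Here $\sigma^2=\sigma_\eps^2$ is the permeability of the array. It is defined in \eqref{eq:cell} and is asymptotic to $\eps^{3-\alpha}/(6\pi)$. System \eqref{eq:micro} is the non-homogeneous Navier--Stokes system with viscosity $\nu$, with velocity measured in units of $\sigma^2/\nu$ and time in units of $\nu/\sigma^2$. Thus $\lambda=\sigma^4/\nu^2$. We are interested in two fluids without surface tension, so that the density takes two values $\rho_*>0$ and $\rho_*+1$. Other values of the density jump or of gravity can be scaled out.

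The classical macroscopic model for this situation goes back to Muskat \cite{Muskat}. With $x=(x',x_3)$, it asks for an interface $x_3=f(t,x')$ and a velocity $u(t)\in L^2(\Omega;\R^3)$ such that
\begin{equation}\label{eq:muskat}
\left\{
\begin{aligned}
u+\nabla p&=-\rho e_3,\qquad \diver u=0,\qquad \rho=\rho_*+\mathbf 1_{\{x_3<f\}}
 &&\text{in }\Omega,\\
\partial_tf&=u\cdot(-\nabla f,1)&&\text{on }\{x_3=f\}.
\end{aligned}
\right.
\end{equation}
For the Cauchy theory of this problem we refer to \cite{CG07,CG09,NP}. Our question is whether \eqref{eq:muskat} follows from \eqref{eq:micro}.

For a homogeneous fluid, Darcy's law was derived by Tartar \cite{Tartar} when $\alpha=1$. Allaire \cite{Allaire} obtained Darcy's law for $1<\alpha<3$ and Brinkman's law for $\alpha=3$. Rates are proved in \cite{Shen,JLP}. With a transported density, the critical case $\alpha=3$ was treated by compactness in \cite{FLS,Pan} and quantitatively by Pan and Wang \cite{PW1}. In the Darcy range $1<\alpha<3$ the velocity is no longer bounded in $H^1$. There Basari\'c, Oschmann and Pan \cite{BOP} derived the density-dependent Darcy law by relative energy, and Pan and Wang \cite{PW2} added thermal feedback. The estimates in \cite{BOP,PW1,PW2} require a regular limiting density and exclude interfaces. Meirmanov \cite{Meirmanov} homogenized two-fluid flow in an elastic skeleton and obtained a different, viscoelastic model. To our knowledge, \eqref{eq:muskat} has not been rigorously derived from the flow in the pores.

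There are two obstructions. First, the tangential part of $u$ jumps across the interface. In \eqref{eq:micro} this jump is spread over a layer of width $\sigma$, so a stability argument based on the Lipschitz norm of the velocity loses a factor $e^{Ct/\sigma}$. No power of $\eps$ compensates for this. Second, identifying the limit as a weak solution of Darcy's law with a transported density would not be enough. That system has mixing solutions issuing from sharp interfaces \cite{Sz,CCF}, and in the plane F\"orster and Sz\'ekelyhidi \cite{FS} constructed them for non-horizontal interfaces even when the heavier fluid lies below.

We prove that solutions of \eqref{eq:micro} converge to the sharp-interface solution of \eqref{eq:muskat} when $7/3<\alpha<3$. The distance to an interface $h$ is measured by the relative potential energy
\[
\cE=\int_\Omega\bigl|\rho_\eps-\rho_*-\mathbf 1_{\{x_3<h\}}\bigr|\,|x_3-h|\dd x .
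\]
As long as $\cE\le\sigma^8$, the misplaced fluid acts on the flow like a surface density on the interface. We show that its self-interaction is then dissipative up to an error $C\cE$, with $C$ independent of $\sigma$ and with no restriction on the slope (Proposition~\ref{prop:coercive}). To remain below this threshold, we correct the Muskat interface up to order $\sigma^4$ for viscosity and inertia. The holes contribute $(a/\eps)^2|\log(a/\eps)|$ to $\cE$, which is $o(\sigma^8)$ exactly when $\alpha>7/3$.

Distance-weighted volume errors are familiar from weak--strong uniqueness for interfaces with surface tension; see Fischer and Hensel \cite{FH}. Our cell estimates rest on the constructions of Hasimoto \cite{Hasimoto} and Allaire \cite{Allaire}. The relative kinetic energy is used as in \cite{PW1}, and a Stokes lifting serves as comparison field also in \cite{PW2}.

\paragraph{Organization of the paper.}
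The main theorem is stated in Section~\ref{sec:setting}. Section~\ref{sec:cell} compares Stokes flow in $\Oe$ with Brinkman flow in $\Omega$. Section~\ref{sec:comparison} introduces the comparison fields, and Section~\ref{sec:stability} proves the interface stability estimate. The theorem is proved in Section~\ref{sec:relative}. Section~\ref{sec:dissipation} treats the dissipation and large times. The corrected interface is constructed in Appendix~\ref{sec:appendix}.

\section{Problem formulation and main result}\label{sec:setting}

Let $\eps^{-1}\in\mathbb N$ be large and set
\begin{equation}\label{eq:geometry}
a=\eps^\alpha,\qquad \tau=\frac a\eps,\qquad
d(x)=\operatorname{dist}(x,\eps\Z^3),\qquad \Oe=\{x\in\Omega:d(x)>a\}.
\end{equation}
Fields in $H^1_0(\Oe)$ are extended by zero, and $V_\eps$ is the space of solenoidal fields in $H^1_0(\Oe;\R^3)$. The correctors $(W^i,q^i)$, $i=1,2,3$, are $\eps\Z^3$-periodic, vanish in the holes and satisfy
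\begin{equation}\label{eq:cell}
-\sigma^2\Delta W^i+\nabla q^i=e_i,\quad \diver W^i=0\ \text{ in }\Oe,\qquad
W^i|_{\partial\Oe}=0,\qquad
\langle W^i\rangle=e_i,\quad\langle q^i\rangle=0 .
\end{equation}
Brackets denote the average over a period cell. By cubic symmetry, \eqref{eq:cell} is solvable for exactly one $\sigma>0$, and this defines $\sigma$. We write $W$ for the matrix with columns $W^i$. Throughout, $\Lambda$ is fixed and
\begin{equation}\label{eq:parameters}
\frac73<\alpha<3,\qquad 0<\lambda=\lambda_\eps\le\Lambda\sigma^4 .
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and put
\[
\|g\|_\sigma^2=\|g\|_2^2+\sigma^2\|\nabla g\|_2^2 .
\]
Let $\cP$ be the orthogonal projection of $L^2(\Omega;\R^3)$ onto solenoidal fields. The microscopic Stokes operator $\cS$, with values in $V_\eps$, and the Brinkman operator $\cB$ are defined by
\[
\sigma^2\int_\Omega\nabla\cS g:\nabla\phi=\int_\Omega g\cdot\phi\quad(\phi\in V_\eps),
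\qquad \cB=\cY\cP,\qquad \cY=(1-\sigma^2\Delta)^{-1}.
\]

Fix a smooth function $\beta(x_3)$ equal to $1$ for $x_3\le-1$ and to $0$ for $x_3\ge1$. The force $(\rho_*+\beta)e_3$ is a gradient and will be absorbed in the pressure. For a function $h$ on $\T^2$, set
\[
\chi_h=\mathbf 1_{\{x_3<h(x')\}},\qquad \theta_h=\chi_h-\beta,\qquad
N_h=(-\nabla h,1),\qquad u_h=-\cP(\theta_he_3).
\]
We regard $N_h$ as a field on $\Omega$ that does not depend on $x_3$. The measure $\delta_h$ acts by $\phi\mapsto\int_{\T^2}\phi(x',h(x'))\dd x'$. Hence $\nabla\chi_h=-N_h\delta_h$ and $\partial_t\chi_h=\partial_th\,\delta_h$.

We write $\rho_\eps=\rho_*+\chi_\eps$ and $\theta_\eps=\chi_\eps-\beta$. The function $\chi_\eps$ is defined on all of $\Omega$ and keeps its initial values in the holes. The data are $\chi^0_\eps:\Omega\to[0,1]$, with $\theta^0_\eps=\chi^0_\eps-\beta$ satisfying $\int_\Omega|\theta_\eps^0||x_3|<\infty$, and a field $u^0_\eps$ in the $L^2$ closure of $V_\eps$.

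\begin{definition}[Finite-energy weak solution]\label{def:weak}
A pair $(\chi_\eps,u_\eps)$ is a finite-energy weak solution if
\[
\begin{gathered}
0\le\chi_\eps\le1,\qquad
\theta_\eps\in L^\infty(0,T;L^1(\Omega))\cap C_{\rm weak}([0,T];L^2(\Omega)),\\
u_\eps\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V_\eps),
\end{gathered}
\]
and the following hold. The equation $\partial_t\chi_\eps+\diver(\chi_\eps u_\eps)=0$ is satisfied in distributions on $(0,T)\times\Omega$, with $\chi_\eps(0)=\chi^0_\eps$. For $\phi\in W^{1,\infty}(0,T;V_\eps)$ and a.e.\ $t$,
\begin{equation}\label{eq:momentum}
\lambda\Bigl[\int_\Omega\rho_\eps u_\eps\cdot\phi\Bigr]_0^t
=\int_0^t\!\!\int_\Omega\Bigl(\lambda\rho_\eps u_\eps\cdot(\partial_t\phi+u_\eps\cdot\nabla\phi)
-\sigma^2\nabla u_\eps:\nabla\phi-\theta_\eps e_3\cdot\phi\Bigr).
\end{equation}
For a.e.\ $t$,
\begin{equation}\label{eq:energy}
\frac\lambda2\Bigl[\int_\Omega\rho_\eps|u_\eps|^2\Bigr]_0^t
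+\sigma^2\int_0^t\|\nabla u_\eps\|_2^2\le-\int_0^t\!\!\int_\Omega\theta_\eps e_3\cdot u_\eps .
\end{equation}
At time zero the brackets are evaluated on the data.
\end{definition}

Such solutions exist for all times. One applies the construction of \cite[Chapter~2]{Lions} on cylinders of finite height and lets the height grow, the potential energy controlling the tails of $\theta_\eps$. Compactly supported solenoidal fields are dense in $V_\eps$ because the flux through each horizontal section vanishes. Our results hold for every weak solution, however it is obtained.

\begin{assumption}[Smooth Muskat solution]\label{ass:muskat}
The function $f\in C^\infty([0,T]\times\T^2)$ solves \eqref{eq:muskat}. That is, $\partial_tf=u\cdot N_f$ on $\{x_3=f\}$, where $u=u_f$. We set $\rho=\rho_*+\chi_f$ and $f_0=f(0)$.
\end{assumption}

The initial discrepancy is
\begin{equation}\label{eq:discrepancy}
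\cD_\eps=\int_\Omega|\chi^0_\eps-\chi_{f_0}|\,|x_3-f_0|\dd x
+\lambda\bigl\|u^0_\eps+\cS(\theta^0_\eps e_3)\bigr\|_2^2 .
\end{equation}

\begin{theorem}[Derivation of the Muskat problem]\label{thm:main}
Let \eqref{eq:geometry}, \eqref{eq:parameters} and Assumption~\ref{ass:muskat} hold. There are $c_0,\eps_0,C>0$, depending only on $\alpha,\Lambda,\rho_*,T$ and $f$, with the following property. If $\eps<\eps_0$ and $\cD_\eps\le c_0\sigma^8$, then every finite-energy weak solution satisfies
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|\rho_\eps(t)-\rho(t)\|_{L^1(\Omega)}\le C\sigma,
\qquad
\|u_\eps-u\|_{L^2((0,T)\times\Omega)}\le C\sigma^{1/2}.
\end{equation}
More precisely, the corrected interface $h=f+O(\sigma)$ of Proposition~\ref{prop:interface} satisfies
\begin{equation}\label{eq:main-fine}
\sup_{0\le t\le T}\int_\Omega|\chi_\eps-\chi_h|\,|x_3-h|\dd x
\le C\bigl(\cD_\eps+\sigma^9+\tau^2|\log\tau|\bigr).
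\end{equation}
If $f_0$ is not constant, the two quantities in \eqref{eq:main} are also bounded below by $\sigma/C$ and $\sigma^{1/2}/C$, respectively.
\end{theorem}

\begin{remark}[Well-prepared data and scope]
If $\chi_\eps^0=\chi_{f_0}$ and $u^0_\eps$ is the Stokes flow driven by the initial buoyancy, then $\cD_\eps=0$. For a fixed viscosity $\nu$, the interface may be smeared over a width $o(\sigma^4)$ and the velocity perturbed by $o(\sigma^2)$ in $L^2$. If $\lambda=o(\sigma^8)$, any initial velocities bounded in $L^2$ are allowed. No smallness is imposed on $f$ or $T$, and solutions of the two-dimensional Muskat problem are included as functions independent of $x_2$. The theorem does not cover $\alpha\le7/3$ or unequal viscosities, and we do not claim that the exponent $7/3$ is optimal.
\end{remark}

From now on $\eps$ is small, and constants do not depend on $\eps$ or on the weak solution.

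\section{Cell correctors and the Brinkman approximation}\label{sec:cell}

We start with the local step in Allaire's restriction operator. Let $Q$ be a period cell centered at a hole $B_a$, and let $\phi\in H^1(Q;\R^3)$ be solenoidal in $B_a$. Then there is a solenoidal $\widehat\phi\in H^1_0(B_{2a};\R^3)$, equal to $\phi$ in $B_a$, with
\begin{equation}\label{eq:local}
\|\nabla\widehat\phi\|_{L^2}^2
\le C\bigl(\|\nabla\phi\|_{L^2(B_a)}^2+a^{-2}\|\phi\|^2_{L^2(B_a)}\bigr)
\le C\bigl(\|\nabla\phi\|_{L^2(Q)}^2+a\eps^{-3}\|\phi\|^2_{L^2(Q)}\bigr).
\end{equation}
The first bound is the rescaled solenoidal extension from $B_1$ to $B_2$. For the second, split $\phi$ into its mean over $Q$ and a remainder, and bound the remainder in $L^6(Q)$.

\begin{lemma}[Pointwise corrector bounds]\label{lem:cell}
One has $\sigma^2=(1+O(\tau))\,\eps^2/(6\pi\tau)$. There are periodic fields $H^i$ and $\Psi^i$ with $\diver H^i=q^i$ and $\curl\Psi^i=W^i-e_i$ such that
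\begin{equation}\label{eq:pointwise}
|\nabla W|+\sigma^{-2}|q^i|\le\frac{Ca}{d^2},\qquad
|W-I|+\sigma^{-2}|H^i|+\eps^{-1}|\Psi^i|\le\frac{Ca}{d}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale to $\T^3\setminus B_\tau$, and let $d$ be the distance to the origin. Let $(\Gamma,\Pi)$ be the periodic Stokeslet, so that $-\Delta\Gamma+\nabla\Pi=(\delta_0-1)I$. Near the origin it differs from the whole-space Stokeslet by a smooth pair. The matrix field
\[
W_0=I-6\pi\tau\Bigl(1+\frac{\tau^2}6\Delta\Bigr)\Gamma
\]
solves the Stokes system outside $B_\tau$ with pressure $-6\pi\tau\Pi$ and force $6\pi\tau I$. With the whole-space Stokeslet in place of $\Gamma$, this formula gives Stokes' flow past a ball. Hence $W_0=\tau M$ on $\partial B_\tau$, where $M$ is solenoidal and smooth in $B_{1/4}$, uniformly in $\tau$.

Let $(Z,\varpi)$ solve the homogeneous Stokes system in $\T^3\setminus B_\tau$, with $Z=\tau(M-M(0))$ on $\partial B_\tau$ and $\varpi$ of mean zero. The first bound in \eqref{eq:local} gives $\|\nabla Z\|_{L^2}\le C\tau^{5/2}$. Applying \eqref{eq:local} to fields $\nabla\Delta^{-1}g$ gives a uniformly bounded right inverse of the divergence in $\T^3\setminus B_\tau$, so $\|\varpi\|_{L^2}\le C\tau^{5/2}$ as well. Interior and boundary Stokes estimates \cite[Chapter~IV]{Galdi} on dyadic annuli yield $|\nabla Z|+|\varpi|\le C\tau^{5/2}d^{-3/2}$. Integrating outwards from the sphere, we get $|Z|\le C\tau^2$.

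Thus $W_1=W_0-\tau M(0)-Z$ vanishes on $\partial B_\tau$, has force $6\pi\tau I$, and satisfies $|W_1-I|\le C\tau/d$. Its gradient and its pressure are bounded by $C\tau/d^2$, and its mean is $(1+O(\tau))I$. Dividing by this scalar and scaling back proves the assertions on $\sigma$, $W$ and $q^i$.

Finally, set $H^i=\nabla\Delta^{-1}q^i$ and $\Psi^i=\curl(-\Delta)^{-1}(W^i-e_i)$ on the period cell. The gradient of the periodic Green function is bounded by $Cd^{-2}$. Since $d^{-2}*d^{-2}\le C/d$ and $a/d\le\eps a/d^2$, the remaining bounds follow.
\end{proof}

In particular, $\tau/\sigma^4$ is comparable to $\eps^{3\alpha-7}$. By \eqref{eq:parameters}, for small $\eps$,
\begin{equation}\label{eq:scales}
\tau^2|\log\tau|=o(\sigma^8),\qquad \tau\le\sigma^4,\qquad \eps\le\sigma\le1,\qquad a\eps^{-2}\le C\sigma .
\end{equation}
The perforated Poincar\'e inequality \cite{Allaire} and Hardy's inequality on each cell give
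\begin{equation}\label{eq:hardy}
\|\phi\|_\sigma\le C\sigma\|\nabla\phi\|_2\quad(\phi\in H^1_0(\Oe)),\qquad
\Bigl\|\frac ad\,g\Bigr\|_2\le C\tau\|g\|_\sigma\quad(g\in H^1(\Omega)).
\end{equation}
The operators $\cS$ and $\cB$ extend to $H^{-1}(\Omega)$, and the energy estimate reads
\begin{equation}\label{eq:operator}
\|\cS(g+\diver K)\|_\sigma+\|\cB(g+\diver K)\|_\sigma\le C\bigl(\|g\|_2+\sigma^{-1}\|K\|_2\bigr).
\end{equation}
Near the interface we use the norm $\|g\|_*=\bigl\|\sup_{x_3}|g|\bigr\|_{L^2(\T^2)}$. It satisfies
\begin{equation}\label{eq:star}
\|g\|_*\le\sigma^{-1/2}\|g\|_\sigma,\qquad \|W-I\|_*\le C\tau|\log\tau|^{1/2}.
\end{equation}
The first bound follows from $\|g\|_*^2\le\|g\|_2\|\partial_3g\|_2$. For the second, integrate the square of $\min\{1,a/\operatorname{dist}(x',\eps\Z^2)\}$.

\begin{proposition}[Stokes--Brinkman comparison]\label{prop:brinkman}
For $g\in L^2(\Omega;\R^3)$,
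\begin{equation}\label{eq:SB}
\|\cS g-W\cB g\|_\sigma\le C\tau\sigma\|\nabla\cB g\|_\sigma,
\qquad
\|(\cS-\cB)g\|_2\le C\tau\|g\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $v=\cB g\in H^2$ and sum over repeated indices. For $\phi\in V_\eps$, test \eqref{eq:cell} with $v_i\phi$ and use $\int(v\cdot\phi+\sigma^2\nabla v:\nabla\phi)=\int g\cdot\phi$. After integration by parts,
\[
\sigma^2\!\int_\Omega\nabla(Wv):\nabla\phi-\int_\Omega g\cdot\phi
=-\int_\Omega H^i\cdot\nabla(\phi\cdot\nabla v_i)
+\sigma^2\!\int_\Omega(W^i-e_i)\cdot\bigl(2(\nabla v_i\cdot\nabla)\phi+\phi\,\Delta v_i\bigr).
\]
By \eqref{eq:pointwise} and \eqref{eq:hardy}, the right-hand side is bounded by
\[
C\sigma^2\Bigl(\Bigl\|\frac ad\nabla v\Bigr\|_2\|\nabla\phi\|_2+\Bigl\|\frac ad\phi\Bigr\|_2\|\nabla^2v\|_2\Bigr)
\le C\tau\sigma\|\nabla v\|_\sigma\|\phi\|_\sigma .
\]

We next repair the divergence. The function
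\[
\diver(Wv)=(W^i-e_i)\cdot\nabla v_i=\diver(\Psi^i\times\nabla v_i)
\]
vanishes in the holes. The field $\psi_0=(I-\cP)(\Psi^i\times\nabla v_i)$ has this divergence and is curl free. Hence $\|\nabla\psi_0\|_2=\|\diver(Wv)\|_2$ and $\|\psi_0\|_\sigma\le C(\eps+\sigma)\tau\|\nabla v\|_\sigma$. Subtract from $\psi_0$ its extension \eqref{eq:local} at every hole. Since $a\eps^{-3}\le C\sigma^{-2}$, we obtain $\psi\in H^1_0(\Oe)$ with $\diver\psi=\diver(Wv)$ and $\|\psi\|_\sigma\le C\tau\sigma\|\nabla v\|_\sigma$.

The choice $\phi=\cS g-Wv+\psi\in V_\eps$ now proves the first estimate. The second follows from it, because $\sigma\|\nabla v\|_\sigma\le\|g\|_2$ and $\|(W-I)v\|_2\le C\tau\|v\|_\sigma\le C\tau\|g\|_2$.
\end{proof}

\section{The corrected interface and uniform bounds}\label{sec:comparison}

For $h\in C^\infty([0,T]\times\T^2)$, let $\cX(h)$ be the class of functions $g$ such that
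\[
g^\flat(t,x',y)=g(t,x',y+h(t,x'))
\]
belongs to $H^k((0,T)\times\T^2\times\R_\pm)$ for every $k$. Braces $\{\partial g\}$ denote derivatives taken separately on the two sides of the interface. A family is bounded, or $O(\sigma^j)$, in $C^\infty$ or in $\cX$ if this is true of each of the corresponding norms.

The operator $\cY$ is convolution over $\R^3$ with the probability density
\[
Y(X)=\frac{e^{-|X|/\sigma}}{4\pi\sigma^2|X|}.
\]

\begin{lemma}[Piecewise smooth fields]\label{lem:piecewise}
Let $h$ be bounded in $C^\infty$ and $g$ bounded in $\cX(h)$. Then $\cP g$ is bounded in $\cX(h)$ and, uniformly in time,
\begin{equation}\label{eq:smoothing}
\|\cY g-g\|_2+\sigma\|\nabla\cY g\|_\sigma\le C\sigma^{1/2}.
\end{equation}
If $h-f=O(\sigma)$ in $C^\infty$, then
\begin{equation}\label{eq:uh}
\|u_h-u\|_2+\|\{\nabla u_h\}-\{\nabla u\}\|_2+\|\{\partial_tu_h\}-\{\partial_tu\}\|_2\le C\sigma^{1/2}.
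\end{equation}
\end{lemma}

\begin{proof}
Write $\cP g=g-\nabla\varpi$, and let $J$ be the matrix with rows $e_1,e_2,N_h$. Then
\[
\diver(JJ^{\rm T}\nabla\varpi^\flat)=\diver(Jg^\flat).
\]
The coefficients are smooth, uniformly elliptic and independent of $y$. Difference quotients and the energy estimate bound all $(t,x')$-derivatives of $\nabla\varpi^\flat$ in $L^2$. The equation then gives the $y$-derivatives on each side of $y=0$.

Subtracting the equations for $h$ and $f$ shows that the flattened fields $u_h^\flat$ and $u^\flat$ differ by $O(\sigma)$ in all these norms. The two flattenings differ by a vertical shift of size $O(\sigma)$. Such a shift changes an element of $\cX$ by $O(1)$ on a set of measure $O(\sigma)$, and by $O(\sigma)$ in $L^2$ elsewhere. This proves \eqref{eq:uh}.

For the same reason, $\|g(\cdot+X)-g\|_2\le C|X|^{1/2}$. Integrating against $Y$ and $\nabla Y$ bounds $\|\cY g-g\|_2+\sigma\|\nabla\cY g\|_2$ by $C\sigma^{1/2}$. Finally, $\sigma^2\|\nabla^2\cY g\|_2=\|\cY g-g\|_2$.
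\end{proof}

The acceleration of the Muskat flow, its inertial force and the Darcy flow generated by this force are
\[
A=\{\partial_tu\}+u\cdot\{\nabla u\},\qquad F=\rho A,\qquad u_1=-\cP F .
\]
All three belong to $\cX(f)$. Since $u_1$ is solenoidal, $u_1\cdot N_f$ does not jump across the interface. It is therefore Lipschitz in $\Omega$, and its trace $g_1(t,x')$ on $\{x_3=f\}$ is smooth.

Let $\cV_\sigma[h]$ be the trace of $(\cY u_h)\cdot N_h$ on $\{x_3=h\}$, and let $\cV_0[h]$ be that of $u_h\cdot N_h$. Thus $\partial_tf=\cV_0[f]$. We denote by $\mathcal L$ the linearization of $\cV_0$ at $f$. The following proposition is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}[Corrected interface]\label{prop:interface}
There is $h=h_\eps\in C^\infty([0,T]\times\T^2)$ with $h(0)=f_0$ such that, in $C^\infty$,
\begin{equation}\label{eq:h}
\partial_th=\cV_\sigma[h]+\lambda g_1+O(\sigma^5),\qquad h=f+\sigma f_1+O(\sigma^2).
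\end{equation}
Here $f_1$ is the smooth solution of
\begin{equation}\label{eq:f1}
\partial_tf_1-\mathcal Lf_1=-\frac12\diver\frac{\nabla f}{\sqrt{1+|\nabla f|^2}},\qquad f_1(0)=0 .
\end{equation}
\end{proposition}

For this $h$, set
\[
N=N_h,\qquad y=x_3-h(t,x'),\qquad v=\cY u_h=-\cB(\theta_he_3).
\]
The gradient of $v$ is of order $\sigma^{-1}$ near the interface. The next lemma shows that this shear affects neither the normal velocity nor the acceleration at that order.

\begin{lemma}[Comparison velocity]\label{lem:v}
Uniformly on $[0,T]$,
\begin{gather}
\|v\|_\infty+\sigma\|\nabla v\|_\infty\le C,\qquad
\|v-u\|_2+\sigma\|\nabla v\|_\sigma\le C\sigma^{1/2},\label{eq:v-size}\\
\bigl|(v-\lambda\cB F)\cdot N-\partial_th\bigr|\le C(|y|+\sigma^5)\quad\text{in }\Omega,\label{eq:v-normal}\\
\|\partial_tv+v\cdot\nabla v-A\|_2\le C\sigma^{1/2}.\label{eq:v-acc}
\end{gather}
\end{lemma}

\begin{proof}
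The bounds \eqref{eq:v-size} follow from Lemma~\ref{lem:piecewise} and $\|\nabla Y\|_{L^1}\le C/\sigma$. Let $j$ be the upper trace of $u_h$ minus its lower trace. Then
\[
\nabla u_h=\{\nabla u_h\}+j\otimes N\,\delta_h,\qquad
\partial_tu_h=\{\partial_tu_h\}-j\,\partial_th\,\delta_h,\qquad j\cdot N=0 .
\]
Fix $x$. For $z\in\R^2$, let a tilde denote evaluation at $x'-z$, and put $X=(z,x_3-\tilde h)$. Since $h$ is Lipschitz, $|X|\ge c(|z|+|y|)$. Hence
\begin{equation}\label{eq:layer}
\int_{\R^2}Y(X)(|X|+\sigma)\dd z\le Ce^{-c|y|/\sigma}.
\end{equation}
Using $\tilde\jmath\cdot\tilde N=0$, we find that
\[
\partial_3(v\cdot N)=\cY\{\partial_3u_h\}\cdot N+\int_{\R^2}Y(X)\,\tilde\jmath\cdot(N-\tilde N)\dd z
\]
is bounded. Therefore $|v\cdot N-\cV_\sigma[h]|\le C|y|$. Moreover,
\[
-\cB F\cdot N=(\cY u_1)\cdot N=\cY(u_1\cdot N_f)+O(\sigma)=g_1+O(|y|+\sigma),
\]
because $u_1$ is bounded, $u_1\cdot N_f$ is Lipschitz and $h-f=O(\sigma)$. Together with \eqref{eq:h}, this proves \eqref{eq:v-normal}.

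For the acceleration, write
\[
\partial_tv+v\cdot\nabla v=\cY\{\partial_tu_h\}+v\cdot\cY\{\nabla u_h\}
+\int_{\R^2}Y(X)\,\tilde\jmath\,\bigl(v(x)\cdot\tilde N-\partial_t\tilde h\bigr)\dd z .
\]
By Lemma~\ref{lem:piecewise}, the first two terms add up to $A+O(\sigma^{1/2})$ in $L^2$. The last bracket is bounded by $C(|y|+\sigma+|z|)\le C(|X|+\sigma)$. By \eqref{eq:layer}, the integral is also $O(\sigma^{1/2})$ in $L^2$.
\end{proof}

\section{Interface stability}\label{sec:stability}

In this section $h$ is any smooth interface, $N=N_h$ and $y=x_3-h$. For $\chi:\Omega\to[0,1]$, the difference $r=\chi-\chi_h$ has the sign of $y$. The relative potential energy is
\[
\cE=\int_\Omega ry\dd x=\int_\Omega|r||y|\dd x .
\]
Define functions on $\T^2$ by
\[
\eta=\int_\R r\dd x_3,\qquad m_0=\int_\R|r|\dd x_3,\qquad m_1=\int_\R|r||y|\dd x_3 .
\]
Since $|r|\le1$, we have $\eta^2\le m_0^2\le4m_1$. Consequently,
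\begin{equation}\label{eq:r}
\|m_0\|_{L^2(\T^2)}\le2\cE^{1/2},\qquad
\|r\|_2^2\le\|r\|_1\le2\cE^{1/2},\qquad
\int_\Omega|r||g|\le2\cE^{1/2}\|g\|_* .
\end{equation}

\begin{lemma}[Potential-energy identity]\label{lem:potential}
Let $\chi$ have the regularity of Definition~\ref{def:weak} and solve $\partial_t\chi+\diver(\chi\bar u)=0$, where $\bar u\in L^2((0,T)\times\Omega)$ is solenoidal. If $\cE(0)<\infty$, then $\cE$ is absolutely continuous and
\begin{equation}\label{eq:potential}
\frac{\mathrm d\cE}{\mathrm dt}=\int_\Omega r\,(\bar u\cdot N-\partial_th)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_n(y)=y\varphi(y/n)$, where $\varphi\in C_c^\infty(\R)$ is even, nonincreasing on $\R_+$ and equal to one near zero. The transport equation gives
\[
\Bigl[\int_\Omega\chi\psi_n(y)\Bigr]_0^t=\int_0^t\!\!\int_\Omega\chi\psi_n'(y)(\bar u\cdot N-\partial_th).
\]
Both sides vanish when $\chi$ is replaced by $\chi_h$. Indeed, $\int\chi_h\psi_n(y)$ is constant in time, $\int_{-\infty}^0\psi_n'=0$, and $\chi_h\psi_n'(y)N$ is the gradient of $\psi_n(\min\{y,0\})$. We may thus replace $\chi$ by $r$. Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right.
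\end{proof}

We need the kernel of $\cB$. The symbol $|\xi|^{-2}(1+\sigma^2|\xi|^2)^{-1}$ corresponds to
\[
\Phi(X)=\frac{1-e^{-R/\sigma}}{4\pi R},\qquad R=|X| .
\]
Its gradient is $\nabla\Phi=-b(R)X$, where
\begin{equation}\label{eq:b}
b(R)=\frac{1-(1+R/\sigma)e^{-R/\sigma}}{4\pi R^3},\qquad
|b^{(k)}(R)|\le C_kR^{-3-k}\min\Bigl\{1,\frac{R^2}{\sigma^2}\Bigr\}.
\end{equation}
Thus $\cB$ acts on periodically extended fields by convolution over $\R^3$ with
\begin{equation}\label{eq:G}
G=\nabla^2\Phi-(\Delta\Phi)I=\gamma(R)I-\frac{b'(R)}R\,X\otimes X,\qquad \gamma=2b+Rb' .
\end{equation}

The misplaced fluid $r$ generates the velocity $-\cB(re_3)$. The next proposition is the main estimate of the paper. It controls the contribution of this velocity to \eqref{eq:potential}.

\begin{proposition}[Uniform interface coercivity]\label{prop:coercive}
There are $c,C>0$, depending only on an upper bound for $\|h\|_{C^3(\T^2)}$, such that for $0<\sigma\le1$ and $\cE\le\sigma^8$,
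\begin{equation}\label{eq:coercive}
\int_\Omega rN\cdot\cB(re_3)\ge c\int_\Omega rN\cdot\cB(rN)-C\cE .
\end{equation}
\end{proposition}

\begin{proof}
A tilde again denotes evaluation at $x'-z$, and now $X=(z,h-\tilde h)$. For bounded fields $P,Q:\T^2\to\R^3$, set
\[
\mathcal J(P,Q)=\int_\Omega rP\cdot\cB(rQ),\qquad
\mathcal J_0(P,Q)=\int_{\T^2}\int_{\R^2}\eta\tilde\eta\;P\cdot G(X)\tilde Q\dd z\dd x' .
\]

\emph{Step 1: reduction to the interface.} In terms of the heights $y$ and $s$ above the interface,
\[
\mathcal J(P,Q)=\int_{\T^2}\int_{\R^2}\iint r^\flat(x',y)\,r^\flat(x'-z,s)\;
P\cdot G\bigl(X+(y-s)e_3\bigr)\tilde Q\dd y\dd s\dd z\dd x' .
\]
We obtain $\mathcal J_0$ by dropping the shift $(y-s)e_3$. By \eqref{eq:b}, along the whole vertical line over $z$,
\[
|G|\le C\min\{\sigma^{-2}|z|^{-1},|z|^{-3}\},\qquad
|\partial_3G|\le C\min\{\sigma^{-2}|z|^{-2},|z|^{-4}\}=:k(z).
\]
The region $|z|\le\sigma^2$ contributes at most
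\[
C\|m_0\|_{L^2}^2\int_{|z|\le\sigma^2}\sigma^{-2}|z|^{-1}\dd z\le C\cE
\]
to each of the two forms. The periodization of $k\mathbf 1_{\{|z|>\sigma^2\}}$ has norm at most $C\sigma^{-4}$ in $L^2(\T^2)$. By the mean value theorem, the region $|z|>\sigma^2$ therefore contributes to $\mathcal J-\mathcal J_0$ at most
\[
C\int_{\T^2}\int_{|z|>\sigma^2}k(z)\,(m_1\tilde m_0+m_0\tilde m_1)\dd z\dd x'
\le C\sigma^{-4}\|m_1\|_{L^1}\|m_0\|_{L^2}\le C\sigma^{-4}\cE^{3/2}.
\]
Since $\cE\le\sigma^8$, we conclude that
\begin{equation}\label{eq:collapse}
|\mathcal J(P,Q)-\mathcal J_0(P,Q)|\le C\|P\|_{L^\infty}\|Q\|_{L^\infty}\,\cE .
\end{equation}

\emph{Step 2: the surface forms.} Call a kernel negligible if it is bounded by $C\min\{|z|^{-1},|z|^{-3}\}$, uniformly in $\sigma$. This bound is integrable on $\R^2$, so a negligible kernel tested against $\eta\tilde\eta$ gives $O(\cE)$. We use only
\[
|\gamma(R)|\le C|z|^{-3},\qquad |b'(R)|\le C|z|^{-4},\qquad |z|\le R\le C|z| .
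\]
All kernels below are $O(|z|^{-3})$, so only small $z$ needs attention.

Since $N\cdot e_3=1$, formula \eqref{eq:G} gives $N\cdot Ge_3=\gamma-b'(N\cdot X)X_3/R$. Symmetrizing in the two points $x'$ and $x'-z$ replaces this kernel by
\[
\gamma-\frac{b'X_3}{2R}\,(N+\tilde N)\cdot X .
\]
By the error bound for the trapezoidal rule,
\[
(N+\tilde N)\cdot X=2(h-\tilde h)-(\nabla h+\nabla\tilde h)\cdot z=O(|z|^3).
\]
The second term is therefore negligible, and
\begin{equation}\label{eq:J1}
\mathcal J_0(N,e_3)=\int_{\T^2}\int_{\R^2}\eta\tilde\eta\,\gamma(R)\dd z\dd x'+O(\cE).
\end{equation}

Next let $n=N/|N|$. The quantities $n\cdot X$, $\tilde n\cdot X$ and $1-n\cdot\tilde n$ are all $O(|z|^2)$. Hence $n\cdot G\tilde n-\gamma$ is negligible. Put
\[
L=1+\sup|N|,\qquad \omega=(\omega_1,\omega_2)=\bigl(|N|,\sqrt{L^2-|N|^2}\bigr).
\]
Then $\omega$ is Lipschitz and $|\omega|=L$, so $\omega\cdot\tilde\omega=L^2-\frac12|\omega-\tilde\omega|^2=L^2+O(|z|^2)$. Since $N=\omega_1n$, it follows that
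\begin{equation}\label{eq:J2}
\mathcal J_0(N,N)+\mathcal J_0(\omega_2n,\omega_2n)
=L^2\int_{\T^2}\int_{\R^2}\eta\tilde\eta\,\gamma(R)\dd z\dd x'+O(\cE).
\end{equation}

Combining \eqref{eq:collapse}--\eqref{eq:J2}, we obtain
\[
L^2\mathcal J(N,e_3)=\mathcal J(N,N)+\mathcal J(\omega_2n,\omega_2n)+O(\cE).
\]
The operator $\cB$ is nonnegative on $L^2$, so $\mathcal J(\omega_2n,\omega_2n)\ge0$. This proves \eqref{eq:coercive}.
\end{proof}

\section{Relative energy and proof of the main theorem}\label{sec:relative}

Let $h,N,y,v$ be as in Section~\ref{sec:comparison}. Let $r=\chi_\eps-\chi_h$, and let $\cE(t)$ be its relative potential energy. We compare $u_\eps$ with the Stokes flow driven by the microscopic buoyancy and the inertial force of the Muskat flow:
\[
U=-\cS(\theta_\eps e_3+\lambda F),\qquad w=u_\eps-U .
\]
With $Z_0=-\cS(\theta_he_3)-Wv$, we have
\begin{equation}\label{eq:U}
U=Wv+Z,\qquad Z=Z_0-\cS(re_3+\lambda F),\qquad \|Z_0\|_\sigma\le C\tau\sigma^{1/2}.
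\end{equation}
The last bound follows from \eqref{eq:SB} and \eqref{eq:v-size}. At times when $\cE\le\sigma^8$, estimate \eqref{eq:r} gives $\|r\|_2\le C\sigma^2$. By \eqref{eq:scales}--\eqref{eq:operator}, at such times
\begin{equation}\label{eq:Z}
\|Z\|_\sigma+\|U-v\|_2\le C\sigma^2,\qquad \|U\|_\sigma\le C,\qquad \|\rho_\eps-\rho\|_2\le C\sigma^{1/2}.
\end{equation}

\begin{proposition}[Closed kinetic estimate]\label{prop:kinetic}
If $\cE\le\sigma^8$ on $[0,t]$, then
\begin{equation}\label{eq:kinetic}
\int_0^t\|w\|_\sigma^2\le C(\cD_\eps+\sigma^9).
\end{equation}
\end{proposition}

\begin{proof}
Both $\partial_t\theta_\eps=-\diver(\chi_\eps u_\eps)$ and $\partial_tF$ belong to $L^\infty(0,T;H^{-1})$. Hence $U\in W^{1,\infty}(0,T;V_\eps)$. Subtract \eqref{eq:momentum} with $\phi=U$ from \eqref{eq:energy}, and add the continuity equation tested with $\lambda|U|^2/2$, as in \cite[Lemma~5.2]{PW1}. The definition of $U$ cancels the buoyancy term. For a.e.\ $s\le t$ we obtain
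\begin{equation}\label{eq:relkin}
\sigma^2\int_0^s\|\nabla w\|_2^2\le C\lambda\|u_\eps^0-U(0)\|_2^2
-\lambda\int_0^s\!\!\int_\Omega\bigl[\rho_\eps(\partial_tU+u_\eps\cdot\nabla U)-F\bigr]\cdot w .
\end{equation}
The initial term is at most $C(\cD_\eps+\lambda^3)$. We compare the bracket with $\rho_\eps(\partial_tv+v\cdot\nabla v)-F$.

\emph{Time derivative.} We have
\[
\delta_h=\sigma^{-4}\mathbf 1_{\{0<y<\sigma^4\}}+\partial_3\bigl[(1-\sigma^{-4}y)\mathbf 1_{\{0<y<\sigma^4\}}\bigr],
\]
and likewise for $\delta_f$. By \eqref{eq:scales}, \eqref{eq:operator} and \eqref{eq:SB}, every bounded field $g$ on $\T^2$ therefore satisfies
\begin{equation}\label{eq:surface}
\|\cS(g\delta_h)\|_2+\|\cS(g\delta_f)\|_2\le C\sigma^{-2}\|g\|_{L^\infty},\qquad
\|(\cS-\cB)(g\delta_h)\|_2\le C\sigma\|g\|_{L^\infty}.
\end{equation}
In particular, $\lambda\|\cS\partial_tF\|_2\le C\sigma^2$. Since $-\diver(\chi_hv)=\cV_\sigma[h]\delta_h$,
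\[
\partial_t\theta_\eps=\partial_th\,\delta_h+(\cV_\sigma[h]-\partial_th)\delta_h
-\diver\bigl(\chi_\eps(w+U-v)+rv\bigr).
\]
The coefficient of the second term is $O(\sigma^4)$ by \eqref{eq:h}. The field under the divergence has $L^2$ norm at most $\|w\|_2+C\sigma^2$. As $\partial_tv=-\cB(\partial_th\,\delta_he_3)$, estimates \eqref{eq:operator} and \eqref{eq:surface} yield
\begin{equation}\label{eq:dtU}
\|\partial_tU-\partial_tv\|_2\le C\bigl(\sigma+\sigma^{-1}\|w\|_2\bigr).
\end{equation}

\emph{Convection.} By \eqref{eq:U},
\[
u_\eps\cdot\nabla U-v\cdot\nabla v
=w\cdot\nabla U+v_i\,U\cdot\nabla W^i+\bigl[W(U\cdot\nabla v)-v\cdot\nabla v\bigr]+U\cdot\nabla Z .
\]
We multiply the absolute value of each term by $|w|$ and integrate. We use the boundedness of $W$ and $v$, and the inequality $\|g\|_p\le C\sigma^{3/p-3/2}\|g\|_\sigma$ for $2\le p\le6$. The first term gives at most
\[
\|\nabla U\|_2\|w\|_4^2\le C\sigma^{-5/2}\|w\|_\sigma^2 .
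\]
By \eqref{eq:pointwise}--\eqref{eq:hardy}, the second gives at most
\[
Ca\|U/d\|_2\|w/d\|_2\le Ca\eps^{-2}\|U\|_\sigma\|w\|_\sigma\le C\sigma\|w\|_\sigma .
\]
The third has $L^2$ norm at most
\[
C\|\nabla v\|_\infty\bigl(\|U-v\|_2+\bigl\||W-I||v|\bigr\|_2\bigr)\le C\sigma .
\]
The fourth gives at most
\[
\|\nabla Z\|_2\bigl(C\|w\|_2+\|Z\|_3\|w\|_6\bigr)\le C\sigma\|w\|_\sigma .
\]

\emph{Conclusion.} By \eqref{eq:v-acc} and \eqref{eq:Z}, the field
\[
\rho_\eps(\partial_tv+v\cdot\nabla v)-F=\rho_\eps(\partial_tv+v\cdot\nabla v-A)+(\rho_\eps-\rho)A
\]
is $O(\sigma^{1/2})$ in $L^2$. Inserting these bounds into \eqref{eq:relkin} and using \eqref{eq:hardy}, we arrive at
\[
\int_0^s\|w\|_\sigma^2\le C(\cD_\eps+\lambda^3)
+C\lambda\int_0^s\bigl(\sigma^{1/2}\|w\|_\sigma+\sigma^{-5/2}\|w\|_\sigma^2\bigr).
\]
Since $\lambda\le\Lambda\sigma^4$, the quadratic term is absorbed. Young's inequality and the limit $s\to t$ prove \eqref{eq:kinetic}.
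\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_0<1$. Then $\cE(0)\le\cD_\eps<\sigma^8$, and $\cE$ is continuous by Lemma~\ref{lem:potential}. Let $[0,t_*]\subset[0,T]$ be the maximal interval on which $\cE\le\sigma^8$. On this interval, we insert
\[
u_\eps=(v-\lambda\cB F)+\bigl[(W-I)v+Z_0\bigr]-(\cS-\cB)(re_3+\lambda F)+\bigl[w-\cB(re_3)\bigr]
\]
into \eqref{eq:potential} and estimate the four contributions.

By \eqref{eq:v-normal} and \eqref{eq:r},
\[
\int_\Omega r\bigl((v-\lambda\cB F)\cdot N-\partial_th\bigr)\le C\cE+C\sigma^5\cE^{1/2}.
\]
By \eqref{eq:r}, \eqref{eq:star} and \eqref{eq:U}, the second contribution is at most
\[
C\cE^{1/2}\bigl(\|W-I\|_*+\sigma^{-1/2}\|Z_0\|_\sigma\bigr)\le C\tau|\log\tau|^{1/2}\cE^{1/2}.
\]
By \eqref{eq:SB}, the third is at most
\[
C\tau\|r\|_2(\|r\|_2+\lambda)\le C\tau\cE^{1/2}+C\sigma^{10}.
\]
For the fourth, put $D=\int_\Omega rN\cdot\cB(rN)=\|\cB(rN)\|_\sigma^2$. Since $w\in H^1(\Omega)$ is solenoidal,
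\[
\int_\Omega rN\cdot w=\int_\Omega\bigl(\cB(rN)\cdot w+\sigma^2\nabla\cB(rN):\nabla w\bigr)\le D^{1/2}\|w\|_\sigma .
\]
Proposition~\ref{prop:coercive} then gives
\[
\int_\Omega rN\cdot\bigl[w-\cB(re_3)\bigr]\le D^{1/2}\|w\|_\sigma-cD+C\cE\le C\|w\|_\sigma^2+C\cE .
\]

Altogether,
\[
\frac{\mathrm d\cE}{\mathrm dt}\le C\bigl(\cE+\|w\|_\sigma^2+\sigma^{10}+\tau^2|\log\tau|\bigr)\quad\text{a.e.\ on }(0,t_*).
\]
Gronwall's inequality and Proposition~\ref{prop:kinetic} imply
\[
\sup_{[0,t_*]}\cE\le C_*\bigl(\cD_\eps+\sigma^9+\tau^2|\log\tau|\bigr),
\]
where $C_*\ge1$ does not depend on $c_0$ or $t_*$. Choose $c_0=1/(2C_*)$. By \eqref{eq:scales}, the right-hand side is smaller than $\sigma^8$ for small $\eps$. Hence $t_*=T$, which proves \eqref{eq:main-fine}.

By \eqref{eq:r}, $\|r\|_1\le2\sigma^4$. Together with \eqref{eq:h}, this gives, uniformly on $[0,T]$,
\begin{equation}\label{eq:exact}
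\|\rho_\eps-\rho\|_1=\|h-f\|_{L^1(\T^2)}+O(\sigma^4)=\sigma\|f_1\|_{L^1(\T^2)}+O(\sigma^2).
\end{equation}
By \eqref{eq:Z} and \eqref{eq:kinetic},
\begin{equation}\label{eq:uv}
\|u_\eps-v\|_{L^2((0,T)\times\Omega)}\le C\sigma^2 .
\end{equation}
These two estimates and \eqref{eq:v-size} prove \eqref{eq:main}.

Suppose finally that $f_0$ is not constant. At $t=0$, the right-hand side of \eqref{eq:f1} has positive integral against $f_0$. Thus $f_1\not\equiv0$, and \eqref{eq:exact} gives the lower bound for the density.

The jump of $u$ across the interface is $e_3-N_f/|N_f|^2$, whose length is $|\nabla f|/|N_f|$. It is bounded below on a subset of $(0,T)\times\T^2$ of positive measure. On this set, compare the heights $f\pm s$ for $0<s<c\sigma$, with $c$ small. The values of $u$ differ by a fixed amount, while those of $v$ differ by at most $Cs/\sigma$. Hence $\|v-u\|_{L^2((0,T)\times\Omega)}\ge c'\sigma^{1/2}$, and \eqref{eq:uv} gives the lower bound for the velocity.
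\end{proof}

\section{Dissipation limit and large times}\label{sec:dissipation}

The viscous dissipation in the pores converges to the Darcy dissipation. This lets us pass from finite time intervals to the whole time axis.

\begin{corollary}[Dissipation and uniform convergence in time]\label{cor:global}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:dissipation}
\sigma^2\int_0^T\|\nabla u_\eps\|_2^2\dd t=\int_0^T\|u\|_2^2\dd t+O(\sigma^{1/2}).
\end{equation}
If $f\in C^\infty([0,\infty)\times\T^2)$ solves \eqref{eq:muskat}, the weak solutions are global, and $\cD_\eps=o(\sigma^8)$, then
\[
\lim_{\eps\to0}\ \sup_{t\ge0}\|\rho_\eps(t)-\rho(t)\|_{L^1(\Omega)}=0 .
\]
\end{corollary}

\begin{proof}
The force $g=\theta_\eps e_3+\lambda F$ equals $\theta_fe_3+O(\sigma^{1/2})$ in $L^2$. By \eqref{eq:SB} and \eqref{eq:smoothing},
\[
\sigma^2\|\nabla U\|_2^2=\int_\Omega g\cdot\cS g=\int_\Omega u\cdot\cY u+O(\sigma^{1/2})=\|u\|_2^2+O(\sigma^{1/2}).
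\]
Together with \eqref{eq:kinetic}, this proves \eqref{eq:dissipation}.

Let $\bar f$ be the mean of $f$, which is constant in time. We recall the maximum principle of C\'ordoba and Gancedo \cite{CG09}. At a maximum point of $f(t)$, we use formula \eqref{eq:contour} with $\sigma=0$ in polar coordinates. With $s=|z|$ and $m=(f-\tilde f)/s\ge0$, the radial integrand is
\[
-\frac1{4\pi}\Bigl(\frac ms+\partial_sm\Bigr)(1+m^2)^{-3/2}.
\]
The term with $\partial_sm$ integrates to zero, since $m$ vanishes at $s=0$ and at infinity. At that point, therefore,
\[
\partial_tf=-\frac1{4\pi}\int_{\R^2}\frac{f-\tilde f}{R^3}\dd z\le-c\,(\max f-\bar f),
\]
where $c>0$ depends only on a bound for the oscillation of $f$. The minimum is treated in the same way. So the oscillation does not increase, and $f(t)\to\bar f$ uniformly as $t\to\infty$.

Let $\cE^{\rm eq}_\eps(t)$ be the relative potential energy of $\chi_\eps(t)$ with respect to the flat interface $\bar f$. By Lemma~\ref{lem:potential}, its derivative is $\int\theta_\eps e_3\cdot u_\eps$. The assumption on $\cD_\eps$ implies $\cE_\eps^{\rm eq}(0)\to\frac12\|f_0-\bar f\|_{L^2}^2$ and $\lambda\|u_\eps^0\|_2^2\to0$. Hence \eqref{eq:energy} and \eqref{eq:dissipation} give, for every fixed $T$,
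\[
\limsup_{\eps\to0}\ \sup_{t\ge T}\cE_\eps^{\rm eq}(t)
\le\frac12\|f_0-\bar f\|_{L^2}^2-\int_0^T\|u\|_2^2\dd t
=\frac12\|f(T)-\bar f\|_{L^2}^2 .
\]
The equality is Lemma~\ref{lem:potential} applied to the Muskat solution. By \eqref{eq:r},
\[
\|\rho_\eps(t)-\rho(t)\|_1\le2\cE_\eps^{\rm eq}(t)^{1/2}+\|f(t)-\bar f\|_{L^1(\T^2)}.
\]
We use this for $t\ge T$ and Theorem~\ref{thm:main} for $t\le T$. The claim follows by letting first $\eps\to0$ and then $T\to\infty$.
\end{proof}

\appendix
\section{Construction of the corrected interface}\label{sec:appendix}

We keep the notation $\tilde h=h(x'-z)$, $X=(z,h-\tilde h)$ and $R=|X|$.

\begin{proof}[Proof of Proposition~\ref{prop:interface}]
\emph{Step 1: the contour equation.} By \eqref{eq:G}, $\cY u_h$ is obtained by applying $\curl(\Phi*\cdot)$ to
\[
-\curl(\theta_he_3)=(-\partial_2h,\partial_1h,0)\,\delta_h .
\]
Since $\nabla\Phi=-bX$, taking the scalar product with $N_h$ on the interface gives
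\[
\cV_\sigma[h]=-\pv\int_{\R^2}b(R)\bigl(z\cdot\nabla\tilde h+X_3\nabla\tilde h\cdot\nabla h\bigr)\dd z ,
\]
with the principal value taken at infinity. The field $\nabla_z[\Phi(X)]=-b\,(z+X_3\nabla\tilde h)$ has principal value zero. Therefore
\begin{equation}\label{eq:contour}
\cV_\sigma[h]=\pv\int_{\R^2}b(R)\,z\cdot(\nabla h-\nabla\tilde h)\dd z .
\end{equation}
As $\sigma\to0$, the left-hand side tends to $\cV_0[h]$, because $u_h$ is bounded and $u_h\cdot N_h$ is Lipschitz. So \eqref{eq:contour} also holds for $\sigma=0$, with $b=1/(4\pi R^3)$. In that case it is the contour equation of \cite{CG07}.

\emph{Step 2: dependence on $\sigma$ and $h$.} Put
\[
K(z)=\int_0^1\nabla^2h(x'-sz)\dd s,\qquad \ell(z)=\int_0^1\nabla h(x'-sz)\dd s .
\]
Then $z\cdot(\nabla h-\nabla\tilde h)=z\cdot K(z)z$ and $X_3=z\cdot\ell(z)$. The substitution $z=\sigma\zeta$ gives
\begin{equation}\label{eq:expansion}
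\cV_\sigma[h]=\cV_0[h]-\sigma\,\mathcal C(\sigma,h),\qquad
\mathcal C(\sigma,h)=\frac1{4\pi}\int_{\R^2}\zeta\cdot K(\sigma\zeta)\zeta\,\frac{(1+\varrho)e^{-\varrho}}{\varrho^3}\dd\zeta ,
\end{equation}
where $\varrho^2=|\zeta|^2+(\zeta\cdot\ell(\sigma\zeta))^2$. Each derivative of the integrand in $(t,x',\sigma,h)$ is bounded by $C|\zeta|^{-1}e^{-|\zeta|/2}$ when $h$ is bounded in $C^\infty$. Thus $\mathcal C$ is smooth in $(\sigma,h)$ up to $\sigma=0$.

Let $\mathsf g=I+\nabla h\otimes\nabla h$. The substitution $\zeta=\mathsf g^{-1/2}\zeta'$ and the identity $\int_0^\infty(1+s)e^{-s}\dd s=2$ give
\begin{equation}\label{eq:curvature}
\mathcal C(0,h)=\frac{\mathsf g^{-1}:\nabla^2h}{2\sqrt{\det\mathsf g}}=\frac12\diver\frac{\nabla h}{\sqrt{1+|\nabla h|^2}} .
\end{equation}

The map $\cV_0$ is smooth in the same sense. To see this, split \eqref{eq:contour} with a smooth radial cutoff. Near $z=0$, the representation by $K$ and $\ell$ bounds all derivatives of the integrand in $(t,x',h)$ by $C/|z|$. For large $z$, the difference $R^{-3}-|z|^{-3}$ and all these derivatives of it are $O(|z|^{-5})$. The remaining part, with kernel $z/|z|^3$, is linear in $h$. In it the term $\nabla h$ drops out by oddness, and the term $\nabla\tilde h$ converges absolutely after an integration by parts.

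\emph{Step 3: the linearized problem.} With $X$ and $R$ formed from $f$,
\[
\mathcal L\varphi=\frac1{4\pi}\pv\int_{\R^2}
\Bigl[\frac{z\cdot(\nabla\varphi-\nabla\tilde\varphi)}{R^3}
-3\,\frac{z\cdot(\nabla f-\nabla\tilde f)\,X_3}{R^5}\,(\varphi-\tilde\varphi)\Bigr]\dd z .
\]
Near $z=0$, both kernels are $|z|^{-2}$ times smooth functions of $(t,x',|z|,z/|z|)$, and their leading parts are odd in $z$. They define pseudodifferential operators of order zero on $\T^2$, and their far parts are smoothing.

Hence $\mathcal L$ is the sum of a smooth real vector field, an operator of order zero, and a first-order operator with principal symbol
\[
-\frac{(\xi\cdot\mathsf g^{-1}\xi)^{1/2}}{2\sqrt{\det\mathsf g}},\qquad \mathsf g=I+\nabla f\otimes\nabla f .
\]
To compute this symbol, use $z\,(z\cdot\mathsf gz)^{-3/2}=-\mathsf g^{-1}\nabla_z(z\cdot\mathsf gz)^{-1/2}$ and the fact that the planar Fourier transform of $1/|z|$ is $2\pi/|\xi|$. By G\aa rding's inequality,
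\[
(\mathcal L\varphi,\varphi)_{H^k}\le C_k\|\varphi\|_{H^k}^2\qquad\text{for every }k,
\]
and the same holds for the adjoint. The energy method \cite[Section~23.1]{Hormander} therefore solves $\partial_t\varphi-\mathcal L\varphi=g$, $\varphi(0)=0$, uniquely on $[0,T]$, with $\|\varphi\|_{L^\infty H^k}\le C_k\|g\|_{L^1H^k}$. Time derivatives are recovered from the equation. Thus $g=O(\sigma^j)$ in $C^\infty$ implies $\varphi=O(\sigma^j)$ in $C^\infty$.

\emph{Step 4: iteration.} Let $\mathcal R[h]=\partial_th-\cV_\sigma[h]-\lambda g_1$ and $h^{(0)}=f$. By \eqref{eq:expansion},
\[
\mathcal R[f]=\sigma\,\mathcal C(0,f)+O(\sigma^2).
\]
Suppose that $h^{(j)}=f+O(\sigma)$ and $\mathcal R[h^{(j)}]=O(\sigma^{j+1})$. Solve $\partial_t\varphi-\mathcal L\varphi=-\mathcal R[h^{(j)}]$ with $\varphi(0)=0$, and put $h^{(j+1)}=h^{(j)}+\varphi$. Then $\varphi=O(\sigma^{j+1})$, and Step~2 gives
\[
\begin{aligned}
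\mathcal R[h^{(j+1)}]={}&-\bigl(\cV_0[h^{(j)}+\varphi]-\cV_0[h^{(j)}]-\mathcal L\varphi\bigr)\\
&+\sigma\bigl(\mathcal C(\sigma,h^{(j)}+\varphi)-\mathcal C(\sigma,h^{(j)})\bigr)=O(\sigma^{j+2}).
\end{aligned}
\]
By \eqref{eq:curvature}, the first correction is $\sigma f_1+O(\sigma^2)$. The function $h=h^{(4)}$ satisfies \eqref{eq:h}.
\end{proof}

\end{document}
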